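\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\tdlc}{t.d.l.c$.$}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\nub}{\mathrm{nub}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Op}{\mathrm{O}_p}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}

\begin{document}

\title{The scale of the $p$-localisation of a totally disconnected, locally compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reid showed that every totally disconnected, locally compact (\tdlc{}) group $G$ has a dense, locally virtually pro-$p$ subgroup $G_{(p)}$, whose scale is at least the $p$-part of the scale of $G$. We replace this inequality by an equation, in which the extra factor is the $p$-part of an entropy on the nub. We show that the factor is trivial on a dense subset of $G$, and give a necessary and sufficient condition on $G$ for it to be trivial near a given element. In particular, we characterise the groups whose $p$-localisation is uniscalar.
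\end{abstract}

\section{Introduction}

Let $G$ be a totally disconnected, locally compact (\tdlc{}) group and let $p$ be a prime. Fix a \emph{local $p$-Sylow subgroup} $S$, meaning a $p$-Sylow subgroup of some open compact subgroup of $G$. The \emph{$p$-localisation} $G_{(p)} = G_{(S)}$ is the commensurator of $S$, topologised so that $S$ is open and compact. It was introduced by C. D. Reid, who proved that it is dense in $G$ and, up to conjugacy, independent of $S$ (\cite{Rei}, Theorem 1.2).

Reid also compared the dynamics of the two groups. Write $n_p$ for the $p$-part of $n$, and write $s$ and $s_{(p)}$ for the scales of $G$ and $G_{(p)}$. The modular function of $G_{(p)}$ is exactly the $p$-part of that of $G$. For the scale, the result (\cite{Rei}, Theorem 1.6) is that
\[ s(x)_p \le s_{(p)}(x) \qquad (x \in G_{(p)}), \]
and that equality holds somewhere on every coset $xU$ with $x \in G$ and $U$ tidy for $x$. The inequality can be strict. Since then, Caprace, Reid and Wesolek \cite{CRWe} have applied $p$-localisation to simple groups, and Tornier \cite{Tor} has computed it for many groups acting on trees. To our knowledge, however, Reid's theorem has remained the best general result on $s_{(p)}$. In this paper we identify the ratio $s_{(p)}(x)/s(x)_p$ and determine when it is trivial. No countability or solubility hypotheses are made.

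\begin{defn}
Let $x \in G$, and put $e(x,V) = |xV_+x^{-1}:V_+|$ for an open compact subgroup $V$, where $V_+ = \bigcap_{i \ge 0} x^iVx^{-i}$. Given a compact subgroup $N$ normalised by $x$, let $E(x,G/N)$ be the least common multiple, as a supernatural number, of the $e(x,V)$ with $V \ge N$. We abbreviate $E(x,G/1)$ to $E(x,G)$, and use the same notation with $G$ replaced by any \tdlc{} group on which $x$ acts.

A compact subgroup normalised by $x$ is \emph{$x$-ergodic} if $x$ normalises none of its proper open subgroups. There is a largest such subgroup, the \emph{nub} $\nub(x)$ of Willis \cite{Wil3}.
\end{defn}

The topological entropy of $x$ on $G/N$ is $\log E(x,G/N)$ (see \cite{GBV}); the supernatural number retains arithmetic information even when the entropy is infinite. Our first theorem shows that entropy localises exactly, and that the failure of the scale to do so comes entirely from the nub.

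\begin{thm}\label{formula}
Let $G$ be a \tdlc{} group and let $x \in G_{(p)} = G_{(S)}$. Let $K$ be the nub of $x$ in $G$ and let $N$ be the nub of $x$ in $G_{(p)}$.
\begin{enumerate}[(i)]
\item We have $E(x,G_{(p)}) = E(x,G)_p$.
\item The group $N$ is pro-$p$, and is the largest $x$-ergodic subgroup of $K$ that is virtually contained in $S$. Moreover
\[ s_{(p)}(x) = s(x)_p \, E(x,K/N)_p. \]
\item We have $s_{(p)}(x) = s(x)_p$ if and only if $N$ is a $p$-Sylow subgroup of $K$.
\end{enumerate}
\end{thm}

\begin{cor}\label{bounds}
For all $x \in G_{(p)}$,
\[ s(x)_p \le s_{(p)}(x) \le E(x,G)_p = s(x)_p\,E(x,\nub(x))_p. \]
\end{cor}

Every non-decreasing triple of powers of $p$ occurs in Corollary \ref{bounds} (Example \ref{shift}).

The group $N$ depends on the position of $x$ relative to $S$, and one would like a criterion for equality that involves $G$ alone. Write $\Op(U)$ for the \emph{$p$-core} of a profinite group $U$, its largest normal pro-$p$ subgroup. Say $U$ is \emph{$p$-normal} if $\Op(U)$ is a $p$-Sylow subgroup.

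\begin{thm}\label{criterion}
Let $G$ be a \tdlc{} group and let $p$ be a prime.
\begin{enumerate}[(i)]
\item The set $\{y \in G_{(p)} \mid s_{(p)}(y) = s(y)_p\}$ is dense in $G$.
\item For $x \in G$, the following are equivalent:
\begin{enumerate}[(a)]
\item $s_{(p)}$ is constant on the intersection of $G_{(p)}$ with some neighbourhood of $x$ in $G$;
\item $s_{(p)}(y) = s(x)_p$ whenever $U$ is tidy for $x$ and $y \in UxU \cap G_{(p)}$;
\item some $p$-Sylow subgroup of $\nub(x)$ lies in the $p$-core of an open compact subgroup of $G$.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (i) sharpens both Reid's density theorem and his equality statement, since the tidy subgroups for $x$ form a base at the identity only if $\nub(x)$ is trivial. The substance of the theorem is that (a) implies (c). It is not enough in (c) for the nub to be $p$-normal, or even pro-$p$ (Example \ref{semi}).

\begin{cor}\label{global}
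The equation $s_{(p)}(x) = s(x)_p$ holds throughout $G_{(p)}$ if and only if every $x \in G$ satisfies (c). The group $G_{(p)}$ is uniscalar if and only if every $x \in G$ satisfies (c) and has scale coprime to $p$.
\end{cor}

Suppose for instance that $G$ is compactly generated, topologically simple and has no open pro-$p$ subgroup. Then all the $p$-cores are trivial by \cite[\S8]{CRWe}, so (c) says that $\nub(x)$ is a pro-$p'$ group.

Our last result shows that whenever the nub has trivial $p$-core, the upper bound for $s_{(p)}/s_p$ has the right exponential order along the powers of $x$, up to a square root. Here $p^\infty$ is read as $\infty$.

\begin{thm}\label{growth}
Let $x \in G$, let $K = \nub(x)$ and let $U$ be tidy for $x$. For $m \ge 1$, let $d_m$ be the supremum of $s_{(p)}(y)/s(y)_p$ over $y \in Ux^mU \cap G_{(p)}$. Then
\[ \sqrt{E(x,K/\Op(K))_p} \;\le\; \liminf_{m \to \infty} d_m^{1/m} \;\le\; \sup_m d_m^{1/m} \;\le\; E(x,K)_p. \]
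\end{thm}

Only Theorem \ref{growth} depends on the classification of finite simple groups, through a theorem of Zenkov. We do not claim that the square root is optimal. Nor do we list all the values of $s_{(p)}$ near an element that fails (c). By Example \ref{shift}, that problem includes finding the orders of all intersections of two $p$-Sylow subgroups in an arbitrary finite group.

\section{Entropy and the nub}

Throughout, $\alpha$ denotes conjugation by $x$, and \emph{stable} means normalised by $x$. For a subgroup $V$ put $V_{[a,b]} = \bigcap_{a \le i \le b}\alpha^i(V)$, and write $V_+ = V_{[0,\infty]}$, $V_- = V_{[-\infty,0]}$ and $V_0 = V_+ \cap V_-$. We write $e(V)$ for $e(x,V)$. If $M$ is a compact stable subgroup, then $e(M \cap V)$ is computed in $M$. We use the following results of Willis.

\begin{enumerate}[(W1)]
\item (\cite{Wil1}, Lemma 1; \cite{Wil2}) Let $V$ be open and compact. The indices $|V_{[-n,0]}:V_{[-n-1,0]}|$, for $n \ge 0$, are non-increasing with eventual value $e(V)$. They are constant if and only if $V$ is \emph{tidy above}, that is, $V = V_+V_-$. In particular $V_{[0,k]}$ is tidy above for large $k$, and $e(V_{[0,k]}) = e(V)$. The scale $s(x)$ is the least value of $|V:V_{[-1,0]}|$. It is attained exactly when $V$ is \emph{tidy}, and then $e(V) = s(x)$.
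\item (\cite{Wil3}, \S4) The nub $K$ of $x$ is the closure of the set of $g \in G$ such that $\{\alpha^n(g)\}_{n \in \bZ}$ is relatively compact and $\alpha^n(g) \to 1$ as $n \to +\infty$. An open compact subgroup is tidy if and only if it is tidy above and contains $K$.
\end{enumerate}

By (W1), $|V:V_{[-n,0]}|$ is a constant multiple of $e(V)^n$ for large $n$. Hence $e(V)$ divides $e(W)$ whenever $W \le V$. The nub of $x^m$ is $K$ for all $m \neq 0$. Applying (W2) to $x$ and $x^{-1}$, we see that every open subgroup $O$ of $K$ satisfies
\begin{equation}\label{mixing}
K = \alpha^n(O_+)\,O = \alpha^{-n}(O_-)\,O \quad \text{for large } n.
\end{equation}

The next lemma is the familiar shadowing property of subgroups that are tidy above.

\begin{lem}\label{shadow}
Let $V$ be tidy above and let $I$ be an interval of integers. Let $(C_i)_{i \in I}$ be left cosets of $V$ such that $\alpha(C_i)$ meets $C_{i+1}$ whenever $i,i+1 \in I$. Then there is $g \in G$ with $\alpha^i(g) \in C_i$ for all $i \in I$.
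\end{lem}

\begin{proof}
By compactness and translation we may assume $I = \{0,\dots,n\}$. Suppose $g$ works for $0 \le i \le j$. Choose $h \in C_j$ with $\alpha(h) \in C_{j+1}$, and write $\alpha^j(g)^{-1}h = ab$ with $a \in V_+$ and $b \in V_-$. Then $g' = g\alpha^{-j}(a)$ still works for $i \le j$, and $\alpha^{j+1}(g') = \alpha(hb^{-1}) \in C_{j+1}$.
\end{proof}

Giordano Bruno and Virili \cite{GBV} proved that entropy is additive over compact stable subgroups, and that $\log s(x)$ is the entropy on $G/\nub(x)$; see also \cite{BDG}. We need a version that keeps track of divisibility for each $V$.

\begin{lem}\label{addition}
Let $N$ be a compact stable subgroup. For an open compact subgroup $V$ normalised by $N$, put $q(V) = e(V)/e(N \cap V)$.
\begin{enumerate}[(i)]
\item For large $n$, the index $|NV:NV_{[-n,0]}|$ is a constant multiple of $q(V)^n$.
\item Each $q(V)$ is an integer, and $E(x,G/N)$ is the least common multiple of the $q(V)$ as $V$ runs over any base at the identity of such subgroups.
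\item If $N = \nub(x)$, then $q(V) = s(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The index in (i) equals $|V:V_{[-n,0]}|/|N \cap V:N \cap V_{[-n,0]}|$, which proves (i).

Let $O \le N \cap V$ be open and tidy above in $N$. Choose an open compact $V' \le V$, normalised by $N$, with $V'\alpha(V') \cap N \subseteq O$, and put $W = NV'$. We claim that
\[ W_{[-n,0]} \le NV_{[-n,0]} \le (NV)_{[-n,0]}. \]
The second inclusion is clear. For the first, let $g \in W_{[-n,0]}$ and write $\alpha^i(g) = k_iv_i$ with $k_i \in N$ and $v_i \in V'$, for $0 \le i \le n$. Then $k_{i+1}^{-1}\alpha(k_i) = v_{i+1}\alpha(v_i)^{-1} \in O$. By Lemma \ref{shadow} in $N$, there is $k \in N$ with $\alpha^i(k) \in k_iO$ for $0 \le i \le n$. Thus $k^{-1}g \in V_{[-n,0]}$, proving the claim.

Comparing indices prime by prime as $n \to \infty$, we find that $q(V)$ is a multiple of $e(NV)$ and a divisor of $e(W)$. This gives (ii), since every open subgroup containing $N$ contains $NV$ for all small $V$. If $N = \nub(x)$, then $e(NV) = e(W) = s(x)$ by (W1) and (W2), which gives (iii).
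\end{proof}

The following is essentially due to Caprace, Reid and Willis (\cite{CRWi}, \S3); we include a proof of the form we need.

\begin{lem}\label{conj}
Let $U$ be tidy for $x$ and let $K = \nub(x)$. Then $K$ is normal in $U_0$, and every $y \in UxU$ is $U$-conjugate to $wx$ for some $w \in U_0$. Moreover $\nub(wx) = K$, and if $V$ is normalised by $U_0$, then the groups $V_{[a,b]}$ are the same for $wx$ as for $x$. In particular $s(y) = s(x)$ and $U$ is tidy for $y$.
\end{lem}

\begin{proof}
We may assume $y = ux$ with $u \in U$. Write $y^i = c_ix^i$, so that $c_{i+1} = u\alpha(c_i) = c_i\alpha^i(u)$. Lemma \ref{shadow}, applied to the cosets $c_i^{-1}U$, gives $r$ such that $r_i := c_i\alpha^i(r) \in U$ for all $i \in \bZ$. Then $r = r_0 \in U$ and $r^{-1}yr = wx$, where $w = r^{-1}u\alpha(r)$. Since $\alpha^i(w) = r_i^{-1}r_{i+1} \in U$ for all $i$, we have $w \in U_0$.

Now $(wx)^i \in U_0x^i$ for all $i$, and $U_0$ is compact and stable. So the set described in (W2) is normalised by $U_0$, and is the same for $wx$ as for $x$. The assertion about $V_{[a,b]}$ holds because $U_0$ normalises each $\alpha^i(V)$. Taking $V = U$ and using (W1) and (W2) gives the last sentence.
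\end{proof}

\begin{defn}
Let $K = \nub(x)$. An open compact subgroup $V$ is \emph{adapted} to $x$ if $K$ normalises $V$, the group $V \cap \alpha(V)$ is subnormal in both $V$ and $\alpha(V)$, and $V$ and $K \cap V$ are tidy above in $G$ and $K$ respectively.
\end{defn}

The subnormality condition alone implies that
\begin{equation}\label{subnormal}
V_{[a,b]} \text{ is subnormal in } V_{[c,d]} \text{ for all integers } a \le c \le d \le b.
\end{equation}
Indeed $V_{[c,d+1]}$ is the intersection of $V_{[c,d]} \le \alpha^d(V)$ with the subnormal subgroup $\alpha^d(V \cap \alpha(V))$ of $\alpha^d(V)$, and similarly at the other end.

\begin{lem}\label{adapted}
Let $K = \nub(x)$. Every open compact subgroup containing $K$ has arbitrarily small subnormal subgroups that are adapted to $x$. If $V$ is adapted to $x$ and $U = KV$, then the following hold.
\begin{enumerate}[(i)]
\item $U$ is tidy for $x$, and $U \cap \alpha(U) = K(V \cap \alpha(V))$.
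\item For $y \in UxU$, the group $V$ is adapted to $y$, we have $U = \nub(y)V$, and $e(y,\nub(y) \cap V) = e(x,K \cap V)$.
\item Every element of $UxU$ is conjugate to an element of $Vx$.
\end{enumerate}
\end{lem}

\begin{proof}
Given an open compact $X \ge K$, take a small open normal subgroup $V'$ of $X$ with $\alpha^{\pm 1}(V') \le X$. Then $V'$ and $\alpha(V')$ normalise each other. By (W1) and (\ref{subnormal}), $V'_{[0,k]}$ is adapted and subnormal in $X$ for large $k$.

(i) The subgroup $KV_{[-1,0]}$ of $U_{[-1,0]}$ has index $e(V)/e(K \cap V) = s(x)$ in $U$, by Lemma \ref{addition}. By minimality of the scale, $U$ is tidy and $U_{[-1,0]} = KV_{[-1,0]}$. Now apply $\alpha$.

(ii) This follows from Lemma \ref{conj}, as $V$ is normal in $U$.

(iii) By Lemma \ref{conj} it suffices to consider $wx$ with $w \in U_0$. Put $A_n = U_0 \cap \alpha^{-n}(V_-)$, a normal subgroup of $U_0$. If $v_-v_+ \in U_0$ with $v_\pm \in V_\pm$, then both factors lie in $U_+ \cap U_- = U_0$. Hence $U_0 \cap V = A_0(U_0 \cap V_+)$. Since $U_0 = K(U_0 \cap V)$, equation (\ref{mixing}) lets us write $w = ab$ with $b \in U_0 \cap V_+$ and $a \in A_n$ for some $n \ge 0$. Now $a^{-1}(abx)a = a'bx$, where $a' = b\alpha(a)b^{-1} \in A_{n-1}$. After $n$ such steps we arrive in $Vx$.
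\end{proof}

\section{The scale of the localisation}

We recall that a $p$-Sylow subgroup of a profinite group meets every open subnormal subgroup in a $p$-Sylow subgroup. Every local $p$-Sylow subgroup of $G$ is commensurate to a $p$-Sylow subgroup of any prescribed open compact subgroup (\cite{Rei}, Lemma 3.2). For a local $p$-Sylow subgroup $T$ commensurated by $y$, put
\[ \delta_T(y) = s_{(T)}(y)/s(y)_p, \]
where $s_{(T)}$ is the scale of $G_{(T)}$. This depends only on $y$ and the commensurability class of $T$, and is unchanged if $y$ and $T$ are conjugated simultaneously.

\begin{defn}
Let $V$ be adapted to $x$. A $p$-Sylow subgroup $T$ of $V$ is \emph{compatible} with $x$ if $\alpha(T) \cap V = T \cap \alpha(V)$.
\end{defn}

In this case $x$ commensurates $T$. Note also that if $b \in \nub(x)V$ normalises $T$, then $V$ is adapted to $bx$ by Lemma \ref{adapted}, and $T$ is compatible with $bx$.

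\begin{lem}\label{compatible}
Let $V$ be adapted to $x$ and let $T$ be a compatible $p$-Sylow subgroup of $V$. Let $K$ and $N$ be the nubs of $x$ in $G$ and $G_{(T)}$ respectively.
\begin{enumerate}[(i)]
\item We have $T_{[a,b]} = T \cap V_{[a,b]}$ for $a \le 0 \le b$. In $G_{(T)}$, the group $T$ is tidy above and $e(T) = e(V)_p$.
\item $N$ is the largest $x$-ergodic subgroup of $K$ that is virtually contained in $T$. It is pro-$p$, it normalises $T$, and $N \cap V = N \cap T$.
\item We have $\delta_T(x) = e(K \cap V)_p/e(N \cap V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Compatibility says that for $g \in V \cap \alpha^{-1}(V)$, we have $g \in T$ if and only if $\alpha(g) \in T$. This gives the first assertion. By (\ref{subnormal}), $T_{[-n,0]}$ is therefore a $p$-Sylow subgroup of $V_{[-n,0]}$. So $|T_{[-n,0]}:T_{[-n-1,0]}| = e(V)_p$ for all $n \ge 0$, and (W1) applies.

(ii) Let $M \le K$ be $x$-ergodic and virtually contained in $T$, and note that $M$ normalises every $\alpha^i(V)$. Let $D$ be the normaliser in $M$ of $T_+ = T \cap V_+$. It contains $M \cap T$, so it is open in $M$. It also normalises $T_+ \cap \alpha^{-1}(V) = \alpha^{-1}(T_+)$, so $\alpha(D) \le D$. As these two groups have the same finite index in $M$, they are equal, and hence $D = M$. Similarly $M$ normalises $T_-$, and so it normalises $T = T_+T_-$. Thus $M$ is a compact subgroup of $G_{(T)}$, and $M \le N$.

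Conversely, $N$ is $x$-ergodic as a subgroup of $G$, so $N \le K$, and $N \cap T$ is open in $N$. Hence $N$ normalises $T$. The subgroup $\Op(N)$ is open and stable, so it equals $N$. Finally $(N \cap V)T$ is a pro-$p$ subgroup of $V$, so it equals $T$.

(iii) Lemma \ref{addition}(iii), applied in $G$ and in $G_{(T)}$, gives
\[ s(x) = \frac{e(V)}{e(K \cap V)}, \qquad s_{(T)}(x) = \frac{e(T)}{e(N \cap T)} = \frac{e(V)_p}{e(N \cap V)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
We may assume that $S$ is a $p$-Sylow subgroup of an open compact subgroup $X \ge K$. Since $S \cap \alpha(S)$ is open in both $S$ and $\alpha(S)$, we have $\alpha(S) \cap V = S \cap V$ for all small $V$. If $V$ is also adapted and subnormal in $X$, then $T = S \cap V$ is a compatible $p$-Sylow subgroup of $V$. These groups $V$, $T$ and $K \cap V$ form bases at the identity in $G$, $G_{(p)}$ and $K$ respectively. Part (i) now follows from Lemma \ref{compatible}(i). Part (ii) follows from Lemma \ref{compatible}(ii) and (iii), together with Lemma \ref{addition}(ii) applied in $K$.

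For (iii), let $O$ be an open subgroup of $K$ containing $N$. If $|K:N|_p = 1$, then all the indices $|K:O_{[-n,0]}|$ are coprime to $p$, and so is $e(O)$. Conversely, suppose $e(O)$ is coprime to $p$. By (\ref{mixing}), for large $n$ we have $|K:O| = |\alpha^n(O_+):\alpha^n(O_+) \cap O|$, and this divides $|\alpha^n(O_+):O_+| = e(O)^n$. So $|K:O|$ is coprime to $p$. Thus $E(x,K/N)_p = 1$ if and only if $|K:N|_p = 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounds}]
The number $E(x,K/N)$ divides $E(x,K)$, and $E(x,G) = s(x)E(x,K)$ by Lemma \ref{addition}(iii).
\end{proof}

\section{Variation of the localised scale}

We first show that every value of $\delta$ on a suitable double coset already occurs close to $x$.

\begin{lem}\label{transfer}
Let $V$ be adapted to $x$ and let $U = \nub(x)V$. If $y \in UxU$ commensurates a local $p$-Sylow subgroup $T$, then there is $y' \in Vx \cap G_{(p)}$ with $\delta_S(y') = \delta_T(y)$.
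\end{lem}

\begin{proof}
By Lemma \ref{adapted}(iii) we may assume $y \in Vx$. By \cite[Proposition 2.6(i)]{Rei}, there is $u \in V \cap \alpha^{-1}(V)$ such that $uTu^{-1}$ is commensurate to $S$. Take $y' = uyu^{-1}$.
\end{proof}

The next proposition is the main step. We make $x$ act as a partially defined injection on a set of $p$-Sylow subgroups. The hypothesis supplies a fixed point for every twist of this injection, and this forces the set to be a single point.

\begin{prop}\label{key}
Let $V$ be adapted to $x$, let $U = \nub(x)V$ and put $U_1 = U \cap \alpha(U)$. Suppose that $\delta_S(y) = 1$ for all $y \in Vx \cap G_{(p)}$. Then $U/V$ is $p$-normal, and every $p$-Sylow subgroup of $U$ contains a $p$-Sylow subgroup of $U_1$ and a $p$-Sylow subgroup of $\alpha^{-1}(U_1)$.
\end{prop}

\begin{proof}
Fix a $p$-Sylow subgroup of $U$ and let $T$ be its intersection with $V$. By Lemma \ref{transfer}, $\delta_T(y) = 1$ for every $y \in UxU$ that commensurates $T$.

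Put $V_1 = V \cap \alpha(V)$. Both $T \cap V_1$ and $\alpha(T) \cap V_1$ are $p$-Sylow subgroups of $V_1$, so $T$ is compatible with $vx$ for some $v \in V_1$. Replacing $x$ by $vx$ does not change $UxU$, $V_1$, $U_1$ or $\alpha^{-1}(U_1)$. By Lemma \ref{adapted}(ii) we may therefore assume that $T$ is compatible with $x$. Writing $K = \nub(x)$, we have $U = KV$ and $U_1 = KV_1$, so that $U_1V = U$ and $U_1\alpha(V) = \alpha(U)$.

Let $B = \N_U(T)$; then $BV = U$ by the Frattini argument. Let $\mcA$ be the set of $p$-Sylow subgroups of $U$ that contain $T$. These are the $p$-Sylow subgroups of $B$, so $B$ acts transitively on $\mcA$. Let $\mcD$ be the set of $C \in \mcA$ such that $\alpha(C) \cap U$ is a $p$-Sylow subgroup of $U_1$ and normalises $T$. Since $U_1V = U$, we obtain a map
\[ \rho: \mcD \to \mcA, \qquad \rho(C) = (\alpha(C) \cap U)\,T. \]

\emph{Claim 1: $\rho$ is injective.}

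Let $R = \alpha(C) \cap U$. By maximality $R = \rho(C) \cap U_1$. Since $U_1\alpha(V) = \alpha(U)$, we have $\alpha(C) = R\,\alpha(T)$. So $\rho(C)$ determines $C$.

\emph{Claim 2: for every $b \in B$ there is $C \in \mcD$ with $b\rho(C)b^{-1} = C$.}

The group $T$ is compatible with $y = bx$. Let $K'$ and $N'$ be the nubs of $y$ in $G$ and $G_{(T)}$. As $\delta_T(y) = 1$, Theorem \ref{formula}(iii) shows that $N'$ is a $p$-Sylow subgroup of $K'$. By Lemma \ref{compatible} it normalises $T$. Since $K'V = U$, the group $C = N'T$ belongs to $\mcA$.

Both $C$ and $yCy^{-1}$ contain $N'$ and $T \cap yVy^{-1} = yTy^{-1} \cap V$. These two groups generate a $p$-Sylow subgroup of $K'(V \cap yVy^{-1})$, which equals $U \cap yUy^{-1} = bU_1b^{-1}$ by Lemma \ref{adapted}. Conjugating by $b^{-1}$, we see that $\alpha(C) \cap b^{-1}Cb$ contains a $p$-Sylow subgroup $R$ of $U_1$. Then $R = \alpha(C) \cap U$, and $R \le b^{-1}Cb \le B$. Hence $C \in \mcD$ and $\rho(C) = b^{-1}Cb$.

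\medskip
Put $K_j = K \cap \alpha^j(V_+)$ and $Z_j = K_jV$. The $Z_j$ are normal in $U$, and by (\ref{mixing}) there is $n$ such that
\[ V = Z_0 \le Z_1 \le \dots \le Z_n = U. \]
For $C,C' \in \mcA$, write $C \sim_j C'$ if $C \cap Z_j = C' \cap Z_j$. These relations are $B$-invariant; the relation $\sim_0$ always holds, and $\sim_n$ is equality.

\emph{Claim 3: if $C,C' \in \mcD$ and $C \sim_j C'$, then $\rho(C) \sim_{j+1} \rho(C')$.}

The group $Y = K_{j+1}V_1$ is normal in $U_1$, so $\alpha(C) \cap Y$ is a $p$-Sylow subgroup of $Y$. As $YV = Z_{j+1}$, it follows that $\rho(C) \cap Z_{j+1} = (\alpha(C) \cap Y)T$. Since $\alpha^{-1}(Y) \le Z_j$, the right-hand side depends only on $C \cap Z_j$.

\emph{Claim 4: $\mcD = \mcA$.}

Fix $A \in \mcA$. We show by induction on $j$ that $A \sim_j C$ for some $C \in \mcD$. For $j = 0$ we only need $\mcD$ to be non-empty, which holds by Claim 2. Suppose $A \sim_j C$ with $C \in \mcD$. Choose $b \in B$ with $b\rho(C)b^{-1} = A$, and then $C^* \in \mcD$ with $b\rho(C^*)b^{-1} = C^*$. If $i \le j$ and $C^* \sim_i A$, then $C^* \sim_i C$, so by Claim 3
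\[ C^* = b\rho(C^*)b^{-1} \sim_{i+1} b\rho(C)b^{-1} = A. \]
Starting from $i = 0$, we reach $C^* \sim_{j+1} A$. This completes the induction, and the case $j = n$ is the claim.

\medskip
Thus $\rho$ is an injective map from $\mcA$ to itself, while $\rho^n$ is constant by Claim 3. So $\mcA$ has just one element $A$, namely the $p$-Sylow subgroup we started with. It is normalised by $B$, so $U/V$ is $p$-normal. Finally $\rho(A) = A$, so the $p$-Sylow subgroup $R = \alpha(A) \cap U$ of $U_1$ satisfies $R \le A$ and $\alpha^{-1}(R) \le A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(i) Let $x \in G$ and let $V$ be adapted to $x$. Then $U = \nub(x)V$ is tidy, so by \cite[Theorem 1.6(ii)]{Rei} there is $y \in xU \cap G_{(p)}$ with $\delta_S(y) = 1$. By Lemma \ref{transfer} there is also such an element in $Vx$, and $V$ can be taken arbitrarily small.

(ii) Clearly (b) implies (a). Write $K = \nub(x)$.

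Suppose (a) holds. The scale of $G$ is constant near $x$, so by (i), Proposition \ref{key} applies to all sufficiently small adapted $V$. Hence $K/(K \cap V)$ is $p$-normal for all such $V$, and so $P = \Op(K)$ is a $p$-Sylow subgroup of $K$. Fix one such $V$ and put $U = KV$. We will show that $P \le \Op(U)$.

We claim that every $p$-Sylow subgroup $A$ of $U$ satisfies
\[ |A:A \cap U_{[0,n]}| \le s(x^{-1})_p^{\,n}. \]
For $n = 1$ this is Proposition \ref{key}. For $n > 1$, let $A'$ be a $p$-Sylow subgroup of $\alpha(U)$ containing $A \cap U_{[0,1]}$. By induction
\[ |A \cap U_{[0,1]}:A \cap U_{[0,n]}| \le |A':A' \cap U_{[1,n]}| \le s(x^{-1})_p^{\,n-1}, \]
and the claim follows. In the same way $|A:A \cap U_{[-n,0]}| \le s(x)_p^{\,n}$. As $U$ is tidy, $|U:U_{[-n,n]}| = s(x)^ns(x^{-1})^n$. Therefore $A \cap U_{[-n,n]}$ is a $p$-Sylow subgroup of $U_{[-n,n]}$, and $P \le u_nAu_n^{-1}$ for some $u_n \in U_{[-n,n]}$. A cluster point $u$ of $(u_n)$ lies in $U_0$ and satisfies $P \le uAu^{-1}$. But $P$ is characteristic in $K$ and hence normal in $U_0$, so $P \le A$. Since $A$ was arbitrary, $P \le \Op(U)$, proving (c).

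Suppose (c) holds. By Lemma \ref{conj}, every $y$ as in (b) also satisfies (c) and has $s(y) = s(x)$. So it suffices to assume $x \in G_{(p)}$ and prove $\delta_S(x) = 1$. Let $X \ge K$ be open and compact. The $p$-cores of open compact subgroups are commensurate to one another (\cite{Rei}, Proposition 3.5), so $|K:K \cap \Op(X)|_p$ is finite. Hence $M = \Op(K)$ contains $K \cap \Op(X)$ with finite index. It follows that $|K:M|_p$ is finite and that $M$ is virtually contained in $S$.

Take $V$ and $N$ as in the proof of Theorem \ref{formula}. The nub $M^*$ of $x$ in $M$ lies in $N$, by Theorem \ref{formula}(ii). Since $x$ has scale $1$ on $M$, Lemma \ref{addition}(iii) gives
\[ e(M \cap V) = e(M^* \cap V) \le e(N \cap V). \]
Since $|K:M|_p$ is finite, Lemma \ref{addition}(i) applied in $K$ gives $e(K \cap V)_p = e(M \cap V)$. Thus $\delta_S(x) = 1$ by Lemma \ref{compatible}(iii).
\end{proof}

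Corollary \ref{global} follows, because $s$ is locally constant, $G_{(p)}$ is dense and $s(y)_p \le s_{(p)}(y)$.

\begin{proof}[Proof of Theorem \ref{growth}]
The identity $e(x^m,O_{[0,m-1]}) = e(x,O)^m$ gives $E(x^m,K) = E(x,K)^m$. As $U$ is tidy for $x^m$, the upper bound follows from Corollary \ref{bounds} and Lemma \ref{conj}.

For the lower bound, replace $x$ by an element of $xU \cap G_{(p)}$ with $\delta_S(x) = 1$. By Lemma \ref{conj}, this changes neither $Ux^mU$ nor $E(x,K/\Op(K))$. The nub $P$ of $x$ in $G_{(p)}$ is now a $p$-Sylow subgroup of $K$. Let $X$ be an open subgroup of $K$ containing $\Op(K)$. It suffices to show that $\liminf d_m^{1/m} \ge \sqrt{e(X)_p}$.

Choose an adapted $V \le U$ with a compatible $p$-Sylow subgroup $S'$ commensurate to $S$, as in the proof of Theorem \ref{formula}. Put $O = K \cap V$ and $c = |K:O|$. By compactness, we may take $V$ so small that the preimage of $\Op(K/O)$ lies in $X$. Since $O$ is tidy above, $|K:O_{[a,b]}| = c\,e(O)^{b-a}$.

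Fix $m$ and put $W = V_{[0,m-1]}$ and $T = S' \cap W$. By (W1), (\ref{subnormal}) and Lemma \ref{compatible}(i), $W$ is adapted to $x^m$ and $T$ is compatible with $x^m$. Use bars for images in the finite group $F = KW/W \cong K/O_{[0,m-1]}$. The images $F^\pm$ of $K \cap \alpha^{\pm m}(W)$ are normal in $F$, and have index $c/e(O) \le c$ by the formula for $|K:O_{[a,b]}|$.

Let $b \in \N_{KW}(T)$, let $y = bx^m \in Ux^m \cap G_{(p)}$, and let $N'$ be the nub of $y$ in $G_{(p)}$. By Lemma \ref{compatible}, $N'$ is a pro-$p$ group normalising $T$. It therefore also normalises
\[ yTy^{-1} \ge b(P \cap \alpha^m(W))b^{-1} \quad \text{and} \quad y^{-1}Ty \ge P \cap \alpha^{-m}(W), \]
in the sense that it normalises the pro-$p$ group on the left of each inclusion. The groups on the right map onto $p$-Sylow subgroups of $F^+$ and $F^-$ respectively. Hence $\overline{N'} \cap F^+ \le \overline{bPb^{-1}}$ and $\overline{N'} \cap F^- \le \overline{P}$, so that
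\[ e(y,N' \cap W) \le |N':N' \cap W| = |\overline{N'}| \le c^2\,|\overline{P} \cap \overline{bPb^{-1}}|. \]
On the other hand $e(y,\nub(y) \cap W)_p = e(O)_p^{\,m} \ge |\overline{P}|/c$, by Lemma \ref{adapted}(ii). Lemma \ref{compatible}(iii) now gives
\[ \delta_S(y) \ge c^{-3}\,|\overline{P}:\overline{P} \cap \overline{bPb^{-1}}|. \]

By the Frattini argument, $\overline{b}$ can be any element of $F$. Zenkov's theorem \cite{Zen} states that in every finite group the $p$-core is the intersection of three $p$-Sylow subgroups. So we can choose $b$ with $\delta_S(y) \ge c^{-3}\sqrt{|F:\Op(F)|_p}$. Finally, $\Op(F)$ maps into $\Op(K/\alpha^i(O))$ for $0 \le i < m$, so its preimage in $K$ lies in $X_{[0,m-1]}$. Thus $|F:\Op(F)|_p \ge |K:X_{[0,m-1]}|_p$, which is a constant multiple of $e(X)_p^{\,m}$ for large $m$.
\end{proof}

\section{Examples: shifts and trees}

We compute scales with M\"oller's formula \cite{Mol}, which states that $s(x) = \lim_n |x^nVx^{-n}:x^nVx^{-n} \cap V|^{1/n}$ for any open compact subgroup $V$.

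\begin{ex}\label{shift}
Let $F$ be a finite group with $p$-Sylow subgroup $P$. Let $G = (\bQ_p^i \times F^{\bZ}) \rtimes \langle t \rangle$, where $t$ has infinite order and acts as multiplication by $p^{-1}$ on $\bQ_p^i$ and as the shift on $F^{\bZ}$. Take $S = \bZ_p^i \times P^{\bZ}$, and let $x = ft$ with $f \in F$ placed in coordinate $0$. The group $x^nSx^{-n}$ has $fPf^{-1}$ in $n$ of the $F$-coordinates and $P$ in the others. Hence
\[ s(x) = p^i, \qquad s_{(p)}(x) = p^i\,|P:P \cap fPf^{-1}|, \qquad E(x,G) = p^i\,|F|. \]
Now take $F = (C_q \rtimes C_p)^j \times C_p^l$, where $q \equiv 1 \pmod p$ is prime and the semidirect product is non-abelian. Let $f$ have a generator of $C_q$ in each of the first $j$ factors. The three numbers in Corollary \ref{bounds} are then $p^i$, $p^{i+j}$ and $p^{i+j+l}$.

Return to arbitrary $F$, with $i = 0$. An element $y = (f_k)t$ lies in $G_{(p)}$ exactly when there is $r$ such that $f_k \in \N_F(P)$ for $|k| > r$. In that case the same calculation gives $s_{(p)}(y) = |P:P \cap gPg^{-1}|$, where $g = f_rf_{r-1}\cdots f_{-r}$. So the values of $s_{(p)}$ on $F^{\bZ}t \cap G_{(p)}$ are precisely the indices $|P:P \cap Q|$, for $Q$ a $p$-Sylow subgroup of $F$.
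\end{ex}

\begin{ex}\label{semi}
Let $L = \langle (1\,2) \rangle \le \Sym(3)$, and let $H$ consist of the $(g_k) \in \Sym(3)^{\bZ}$ such that $g_k \in L$ for all sufficiently negative $k$. Topologise $H$ so that $U = \prod_{k<0}L \times \prod_{k \ge 0}\Sym(3)$ is open and compact. Let $G = H \rtimes \langle t \rangle$, where $t$ shifts to the right. Then $tUt^{-1} \le U$, so $s(t) = 1$, and $\nub(t) = L^{\bZ}$ is pro-$2$. However, for $S = \prod_{k<0}L \times \prod_{k \ge 0}\langle (1\,3) \rangle$ we have $s_{(2)}(t) = 2$. Thus condition (c) depends on how the nub sits in $G$, and not only on its internal structure.
\end{ex}

\begin{ex}
Let $G$ be the automorphism group of the $k$-valent tree, with $k \ge 4$, and let $p < k$. Let $x$ be hyperbolic. By (W2), $\nub(x)$ contains every automorphism supported on a branch hanging off the axis of $x$, so its $p$-Sylow subgroups are infinite. The $p$-cores of open compact subgroups of $G$ are finite, by the remark after Corollary \ref{global} applied to the simple subgroup of index $2$. So $x$ fails (c). Every neighbourhood of every hyperbolic element therefore contains elements of $G_{(p)}$ with $s_{(p)}(y) = s(y)_p$ and others with $s_{(p)}(y) > s(y)_p$. This should be compared with \cite[Corollary 4.6]{Rei}, which concerns the case $p \nmid k-1$, and with the amended description of local Sylow subgroups in \cite{Tor}.
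\end{ex}

\end{document}
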